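# Record breaking statistics of the two dimensional Ising model: a scaling relation and rigorous bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A record is an entry of a time series that exceeds all earlier entries. Simulations indicate that the mean number of records of the Ising order parameter grows as a power of time at the critical point. We prove power law bounds for this number in two dimensions and relate its exponent to the other critical exponents. In the infinite system, the mean record number equals the root mean square displacement of the magnetization up to a logarithmic factor. The record exponent is therefore $\gamma/(2\nu z)$ whenever the dynamic exponent $z$ of that displacement exists. Without any scaling assumption, the record number lies between a positive power of $t$ and $Ct^{7/16}$. In a system of side $L$ it levels off at $L^{7/8}$, up to logarithms, which corrects the reported exponent $1.0$. We also obtain the tail of the waiting times, prove universality with respect to the update rule, and show that the growth is logarithmic at every other temperature.

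## I. Introduction

A time series sets a record when it rises above all its previous values. For independent entries with a common continuous distribution, the mean number of records up to time $t$ is $\ln t+O(1)$. Faster growth in a stationary series therefore reveals correlations (see [1] for a review).

Kundu, Mukherjee and Biswas [2] proposed records as a signal of criticality. In simulations of the two dimensional Ising model they found that the record number peaks near $T_c$, where it grows as $t^{\alpha_n}$ with $\alpha_n=0.44\pm0.01$. They reported a collapse $n(t)=L^{\eta_2}f(t/L^{\eta_1})$ with $\eta_1=2.1$ and $\eta_2=1.0$, and a waiting time exponent $0.47\pm0.02$. They left open how these numbers are related to the usual critical exponents.

Two lines of work suggest an answer. Scaling arguments and simulations show that the mean square displacement of the critical magnetization grows as $t^{\gamma/(\nu z)}$, as for a fractional Brownian motion [3, 4]. For fractional Brownian motion, the Hurst index governs both record numbers and record ages [5, 6]. Aurzada, Guillotin-Plantard and Pène [7] rigorously compared record probabilities with the expected maximum of a process with stationary increments, and sharp persistence asymptotics for fractional Brownian motion are now known [8, 9]. These theorems require information on the process that was not available for the Ising magnetization. Rigorous work on the critical dynamics has mainly concerned relaxation times, which are at most polynomial in $L$ [10] and at least $L^2$ up to logarithms [11].

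In this work we derive the record statistics from the spin dynamics itself. The main step splits the magnetization into a slow part and a small part, using only the decay of the magnetization away from a boundary. We also show that the increments of the magnetization become Gaussian in the infinite system, although its critical distribution does not.

Section II defines the model and states the results. Section III studies the fluctuations of the magnetization. Sections IV and V treat records at and away from the critical point, and Section VI compares the results with simulations.

## II. Record statistics of two dimensional Ising model

Consider spins $\sigma_x=\pm1$ with energy $-\sum_{\langle xy\rangle}\sigma_x\sigma_y$ on a torus of even side $L$, with $N=L^2$ sites. Each site has a Poisson clock of rate one. When the clock rings, the spin is resampled from its conditional law given its neighbors. This is heat-bath dynamics with random sequential updates, and one unit of time is one Monte Carlo step. The system starts in equilibrium.

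Let $M_t=\sum_x\sigma_x(t)$. As in [2], we count records of the magnitude. An integer time $k\ge0$ is a record if $|M_k|>|M_j|$ for all integers $0\le j<k$. Let $n_L(t)$ be the mean number of records up to time $t$, and put

$$\chi_L(t)=\frac1{2N}\,\mathbb E(M_t-M_0)^2 .$$

We write $c,C$ for positive constants independent of all lengths and times, and $F\asymp G$ for $cG\le F\le CG$. Distances are in the maximum norm, and $\Lambda_r=\{x:|x|\le r\}$. Besides standard correlation inequalities, we use three known facts about the model.

**(A)** At $T_c$, $\langle\sigma_0\rangle^+_{\Lambda_r}\le C(1+r)^{-1/8}$. Also, $\langle\sigma_x\sigma_y\rangle^{\rm free}_{\Lambda_{2r}}\ge cr^{-1/4}$ for $r\ge1$ and $x,y\in\Lambda_r$ [12, 13].

**(B)** Let $\tau(\ell)$ be the largest inverse spectral gap of the critical dynamics in an $\ell\times\ell$ square, over all fixed boundary conditions. Then $\tau(\ell)\le C\ell^{z_+}$ for some finite $z_+$ [10]. We put $a=7/(8z_+)>0$.

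**(C)** Every translation invariant Gibbs state is a mixture of the ergodic states $\mu^+$ and $\mu^-$ [14]. For any $T_0,\delta>0$, the susceptibility $\chi_T=\sum_x{\rm Cov}_{\mu^+}(\sigma_0,\sigma_x)$ is bounded on $\{T\ge T_0,\ |T-T_c|\ge\delta\}$ [15].

**Theorem 1 (number of records).** *At $T_c$ the limits $n(t)=\lim_Ln_L(t)$ and $\chi(t)=\lim_L\chi_L(t)$ exist. For integers $t\ge2$,*

$$c\sqrt{\chi(t)}\le n(t)\le C\sqrt{\chi(t)\ln t},\qquad ct^a\le n(t)\le Ct^{7/16}. \tag{1}$$

*If $\chi(t)\asymp t^{2\alpha}$ for $t\ge1$, then $n(t)\asymp t^\alpha$.*

Following [3], define the dynamic exponent by $\chi(t)=t^{\gamma/(\nu z)+o(1)}$, where $\gamma/\nu=7/4$. By (1), $\alpha_n=\lim\ln n(t)/\ln t$ exists if and only if $z$ does, and then

$$\alpha_n=\frac{\gamma}{2\nu z}=\frac7{8z},\qquad \frac7{8z_+}\le\alpha_n\le\frac7{16}. \tag{2}$$

**Theorem 2 (finite size).** *At $T_c$, for all $L$ and all integers $t\ge2$,*

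$$\frac{c}{\sqrt{\ln t}}\min(t^a,L^{7/8})\le n_L(t)\le C\min(t^{7/16},L^{7/8})\ln t .$$

Let $W(t,s)$ be the $L\to\infty$ limit of the mean number of records $k\le t$ that are followed by no record in $(k,k+s]$. Thus $W(t,s)/n(t)$ is the fraction of waiting times longer than $s$.

**Theorem 3 (waiting times).** *At $T_c$, suppose that $\alpha_n$ exists. Then $W(t,s)/n(t)=s^{-\alpha_n}t^{o(1)}$ as $t\to\infty$, uniformly in $1\le s\le t$.*

**Theorem 4 (universality).** *Consider any single spin flip rule satisfying detailed balance at $T_c$, such as the Metropolis rule. Assume that its rates are positive, depend only on the spin and its neighbors, and are invariant under translations and spin reversal. Then its limiting record number $\tilde n(t)$ exists, and $\tilde n(t)\asymp n(t)$.*

**Theorem 5 (other temperatures).** *For $T\ne T_c$ and $t\ge2$,*

$$\tfrac12\ln t\le\liminf_Ln_L(t)\le\limsup_Ln_L(t)\le C(1+\sqrt{\chi_T})\ln t ,$$

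*where $C$ is uniform on $T\ge T_0$ for any $T_0>0$.*

By Theorems 1 and 5 and fact (C), the set of temperatures $T\ge T_0$ at which $\limsup_Ln_L(t)\ge n(t)|_{T_c}$ shrinks to $T_c$ as $t\to\infty$. This proves that the record number peaks at the critical point in the long time limit.

## III. Fluctuations of the magnetization

We use the inner product and norm of $L^2$ of the Gibbs measure. Let $\Pi_A$ be the conditional expectation given the spins outside $A$. Put $h_x=1-\Pi_{\{x\}}$ and $H=\sum_xh_x$. The transition operator is $P_t=e^{-tH}$, and $N\chi_L(t)=\langle M,(1-P_t)M\rangle$.

For centered $Y$, let $\|Y\|_G$ be the least $s$ such that $\mathbb Ee^{\theta Y}\le e^{\theta^2s^2/2}$ for all real $\theta$. This is a norm. Write $M_B=\sum_{x\in B}\sigma_x$.

### A. A slow part and a small part

**Lemma 1.** *At $T_c$, $\|M_B\|_G\le Cb^{15/8}$ for every square $B$ of side $b\le L$. For $1\le\ell\le L/8$ there is a decomposition $M=f+g$ with*

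$$\|g\|_G\le CL\ell^{7/8},\qquad\langle f,(1-P_1)f\rangle\le CN\ell^{-1/4}.$$

*Proof.* Put $v_{x,0}=\sigma_x$ and $v_{x,r}=\Pi_{x+\Lambda_{r-1}}\sigma_x$ for $1\le r\le L/4$. This function depends only on the shell $\partial_{x,r}=\{y:|y-x|=r\}$, and it is a reverse martingale in $r$. By (A) and monotonicity in the boundary condition, $|v_{x,r}|\le C(1+r)^{-1/8}$. Define

$$f=\frac1\ell\sum_x\sum_{r=\ell}^{2\ell-1}v_{x,r},\qquad g=M-f .$$

*The small part.* Fix $1\le r\le\min(b,L/4)$. Divide $B$ into $O(r^2)$ classes in which sites are more than $2r$ apart. Each class has $O(b^2/r^2)$ sites.

For one class, condition on the spins outside its boxes $x+\Lambda_{r-1}$. The variables $v_{x,\lfloor r/2\rfloor}-v_{x,r}$ are then independent, centered and $O(r^{-1/8})$. By Hoeffding's lemma their sum has $G$-norm $O(br^{-9/8})$. Summing over the classes, and then over the radii $r,\lfloor r/2\rfloor,\dots,1$, gives

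$$\Big\|\sum_{x\in B}(\sigma_x-v_{x,r})\Big\|_G\le Cbr^{7/8}.$$

With $b=L$ this bounds $g$. With $r=\lfloor b/4\rfloor$ it bounds $M_B$, since the remainder $\sum_{x\in B}v_{x,r}$ is centered and $O(b^{15/8})$. The case $b<4$ is trivial.

*The slow part.* Let $A$ be the even or the odd sublattice. The projections $\Pi_{\{y\}}$, $y\in A$, commute, and their product is $\Pi_A$. Hence

$$u_{x,r}:=(1-\Pi_A)v_{x,r}=(1-\Pi_{A\cap\partial_{x,r}})(v_{x,r}-v_{x,r+1}).$$

This function involves only spins within distance one of $\partial_{x,r}$. It is orthogonal to every function that involves no spin of $\partial_{x,r}$. For $\ell\le r,r'<2\ell$ it follows that $u_{x,r}\perp u_{x',r'}$ if $|x-x'|\ge4\ell$, or if $x=x'$ and $|r-r'|\ge2$. Orthogonality of martingale differences gives

$$\Big\|\sum_{r=\ell}^{2\ell-1}u_{x,r}\Big\|^2\le3\sum_{r=\ell}^{2\ell-1}\|v_{x,r}-v_{x,r+1}\|^2\le3\|v_{x,\ell}\|^2\le C\ell^{-1/4}.$$

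Only $O(N\ell^2)$ pairs $x,x'$ contribute to $\|(1-\Pi_A)f\|^2$, which is therefore at most $CN\ell^{-1/4}$.

We pass from the sublattices to $P_1$ by a version of the detectability lemma [16], which also underlies [11]. Denote the two sublattice projections by $\Pi_e$ and $\Pi_o$. Put

$$d=\|(1-\Pi_e)f\|+\|(1-\Pi_o)f\|,\qquad w=\Pi_of,\qquad f'=\Pi_ew .$$

Then $\|f-f'\|\le d$ and $\|w-f'\|\le d$. Decompose $w=\sum_Iw_I$ orthogonally over sets $I$ of even sites, where $h_xw_I=1_{x\in I}w_I$ for even $x$. In particular $f'=w_\emptyset$.

Let $y$ be odd, with set of neighbors $\mathcal N_y$. The sum $\sum_{I\subset\mathcal N_y}w_I$ is obtained from $w$ by the projections at even sites not adjacent to $y$. These commute with $h_y$, and $h_yw=0$. So $h_yf'=-h_y\sum_{\emptyset\ne I\subset\mathcal N_y}w_I$. A nonempty $I$ lies in at most four sets $\mathcal N_y$, whence

$$\langle f',Hf'\rangle=\sum_{y\ \rm odd}\|h_yf'\|^2\le4\|w-f'\|^2\le4d^2 .$$

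Since $1-P_1\le1$ and $1-P_1\le H$, we obtain $\|(1-P_1)^{1/2}f\|\le3d$. ∎

For $t\ge1$ we have $1-P_t\le t(1-P_1)$, so $\chi_L(t)\le C(t\ell^{-1/4}+\ell^{7/4})$. Take $\ell=\lceil\sqrt t\rceil$, or use the bound on $\|M\|_G$ if this exceeds $L/8$. Then, uniformly in $L$,

$$\chi_L(t)\le Ct^{7/8}. \tag{3}$$

### B. A lower bound on the displacement

**Lemma 2.** *At $T_c$, for all large $L$ and all $t\ge1$,*

$$\mathbb E\big||M_t|-|M_0|\big|\ge cL\min(t^a,L^{7/8}).$$

*Proof.* By (B) and $\tau(1)=1$, it suffices to prove the lower bound $cL\ell^{7/8}$ when $1\le\ell\le\epsilon L$ and $t\ge\tau(\ell)$. Here $\epsilon$ is a small constant.

Place $K\asymp N/\ell^2$ non-adjacent squares $B_i$ of side $\ell$ in the torus, and put $Q=\Pi_{\cup B_i}$. (A similar decoupling was used for the spin autocorrelation in [17].) The squares are independent given the outside spins, so their Poincaré inequalities tensorize to $\|(1-Q)F\|^2\le t\langle F,HF\rangle$. Apply this to $P_tF$, and note that $(1-e^{-x})^2$ and $xe^{-2x}$ are both at most $1-e^{-x}$. This gives

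$$\|(1-Q)F\|^2\le4\langle F,(1-P_t)F\rangle . \tag{4}$$

Next, $\|(1-Q)M_{B_i}\|^2\ge c\ell^{15/4}$. Indeed, conditional covariances of spins are nonnegative, so we may replace $B_i$ by a central box $B'$ of radius $r=\lfloor\delta\ell\rfloor$. By (A) and Griffiths' inequality,

$$\|M_{B'}\|^2-\|QM_{B'}\|^2\ge|B'|^2\,(cr^{-1/4}-C\ell^{-1/4}).$$

This proves the claim for small fixed $\delta$ and large $\ell$. For bounded $\ell$, a single spin suffices.

Put $s=\sqrt K\ell^{15/8}\asymp L\ell^{7/8}$, $Y_i=(1-Q)M_{B_i}/s$ and $V=\sum_iQ(Y_i^2)$. The claim and Lemma 1 give

$$\mathbb EV\ge c,\qquad\mathbb EV^2\le C,\qquad\sum_i\mathbb E|Y_i|^3\le CK^{-1/2}.$$

Take $F=\cos(M/s)$. For a Gaussian variable of variance $V$ and any mean, the variance of its cosine is at least $\frac12(1-e^{-V})^2$. Replace the $Y_i$ by Gaussians one at a time, conditionally on the outside spins (Lindeberg's method). This gives

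$$\|(1-Q)F\|^2\ge\tfrac12\,\mathbb E(1-e^{-V})^2-CK^{-1/2}\ge c,$$

by the Paley–Zygmund inequality, once $\epsilon$ is small enough.

Finally, $F$ is a $1/s$-Lipschitz function of $|M|$ bounded by one. So the right side of (4) is at most $4s^{-1}\mathbb E||M_t|-|M_0||$. ∎

### C. Gaussian increments

**Lemma 3.** *At any temperature, $\chi(t)=\lim_L\chi_L(t)$ exists for all real $t\ge0$, and $\chi(t)\le\chi_T$. The sequence $(M_k-M_0)/L$ converges in finite dimensional distributions to a centered Gaussian sequence $X$ with*

$$X_0=0,\qquad\mathbb E(X_j-X_k)^2=2\chi(|j-k|).$$

*At $T_c$, the sequence $(|M_k|-|M_0|)/L$ has the same limit.*

*Proof.* We begin with two observations.

First, influence travels along chains of successive rings at neighboring sites. A chain of $R$ steps from a given site occurs within time $t$ with probability at most $(4t)^R/R!\le C_te^{-2R}$.

Second, let $\phi$ be a local function that is even under spin reversal. Then its spatial average on the torus converges in $L^2$ to $\mu^+(\phi)$. Indeed, by (C) this holds for averages over $\Lambda_R$ if $L\to\infty$ and then $R\to\infty$. The torus average is an average of such box averages, so Jensen's inequality applies.

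Now write $\chi_L(t)=\sum_xD_L(x)$, with

$$D_L(x)=\langle\sigma_x,(1-P_t)\sigma_0\rangle=\int_0^t\langle\sigma_x,HP_s\sigma_0\rangle\,ds .$$

The last Dirichlet form involves only the change of $P_s\sigma_0$ under a flip at $x$. Hence $|D_L(x)|\le C_te^{-|x|}$. By the two observations, $D_L(x)$ converges to $\mu^+(\sigma_x\sigma_0)-\mu^+(\sigma_xP_t\sigma_0)$. Since $P_t\sigma_0$ is increasing, the FKG inequality bounds this by ${\rm Cov}_{\mu^+}(\sigma_0,\sigma_x)$. Thus $\chi$ exists and $\chi\le\chi_T$. Like each $\chi_L$, it is nondecreasing and concave.

Start the stationary process at time $-S$, and let $\mathcal F$ be generated by $\sigma(-S)$. For $0\le k\le t$,

$$N^{-1}\,\mathbb E\big(\mathbb E[M_k-M_0\mid\mathcal F]\big)^2\ \longrightarrow\ 2\chi(2S+k)-\chi(2S)-\chi(2S+2k).$$

This tends to zero as $S\to\infty$, because the increments of a nondecreasing concave function converge. It therefore suffices to study $Z_k=M_k-\mathbb E[M_k\mid\mathcal F]$.

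Let $\xi_x^R(k)$ be the spin at $x$ and time $k$ when all spins outside $x+\Lambda_R$ are frozen from time $-S$ on, minus its conditional mean given $\mathcal F$. Given $\mathcal F$, the differences $\xi_x^R-\xi_x^{R-1}$ are centered, have $L^2$ norm $O(e^{-R})$, and are independent at distances above $2R$. So $L^{-1}\sum_x\xi_x^R(k)$ approximates $Z_k/L$ in $L^2$ as $R\to\infty$, uniformly in $L$.

For fixed $R$, this sum is conditionally a sum of bounded variables with finite range dependence. Its conditional covariances are spatial averages of even local functions of $\sigma(-S)$, so they converge to constants. The central limit theorem under local dependence [18] shows that the conditional law of $(Z_k/L)_{k\le t}$ converges in probability to a fixed centered Gaussian law. Letting $S\to\infty$ proves the convergence to $X$.

The limiting variance of $Z_0/L$ is $\chi(2S)$. At $T_c$ this diverges with $S$, by Lemma 2. Hence $|M_0|/L\to\infty$ in probability. With probability tending to one, $M_0,\dots,M_t$ then all have the sign of $M_{-S}$. That sign is $\mathcal F$-measurable and the conditional Gaussian limit is symmetric, which proves the last statement. ∎

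## IV. Record statistics at the critical point

### A. Number of records: proof of Theorem 1

Lemma 2 and (3) give

$$ct^{2a}\le\chi(t)\le Ct^{7/8}\qquad(t\ge1). \tag{5}$$

Each $\chi_L$ is a finite positive combination of functions $1-e^{-\lambda t}$, and so is a Bernstein function. This class is closed under pointwise limits [19]. The bounds $\chi(t)\le t$ and (5) exclude constant and linear terms. Thus $\chi(t)=\int(1-e^{-\lambda t})\rho(d\lambda)$ for a measure $\rho$ on $(0,\infty)$.

With a white noise $\mathcal W$ of intensity $\rho(d\lambda)\,dr$, we can therefore write

$$X_k=\iint\sqrt{2\lambda}\,\big[e^{-\lambda(k-r)}1_{r<k}-e^{\lambda r}1_{r<0}\big]\,\mathcal W(d\lambda,dr).$$

For integers $b\ge0$ and $s\ge1$, put $\xi_{b,s}=\iint_{b<r<b+s}\sqrt{2\lambda}\,e^{-\lambda(b+s-r)}\,\mathcal W(d\lambda,dr)$. This variable is independent of $X_0,\dots,X_b$. Direct integration gives, for $k\ge b+s$,

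$${\rm Var}\,\xi_{b,s}=\chi(2s),\qquad{\rm Cov}(\xi_{b,s},X_k)=\chi(k-b+s)-\chi(k-b-s). \tag{6}$$

Taking $s=1$ shows that each $X_k$ has conditional variance at least $\chi(2)>0$ given its past. So ties have probability zero, and by Lemma 3 the limits $n(t)$ and $W(t,s)$ exist and are those of $X$.

Fix $k\ge1$ and put $Y_j=X_k-X_{k-j}$ for $1\le j\le k$. A record at $k$ is the event $Y>0$, meaning that every $Y_j$ is positive. Call its probability $p_k$, and put $\Gamma(t)=\mathbb E\max_{j\le t}X_j$. We will show that

$$p_k\asymp\Gamma(k)-\Gamma(k-1). \tag{7}$$

Comparing these two quantities is the approach of [7]. The ferromagnetic structure used below plays a similar role for fractional Brownian motion in [8].

*Step 1. The inverse covariance matrix $J$ of $Y$ has nonpositive off-diagonal entries and nonnegative row sums.*

By continuity it suffices to prove this with $\chi$ replaced by $\chi_L=\sum_i\rho_i(1-e^{-\lambda_it})$. The increments are then those of a stationary Gaussian sequence with covariance $\sum_i\rho_ie^{-\lambda_i|t|}$. In the variable $w=1-\cos\theta$, its spectral density is $\sum_ic_i/(b_i+w)$ with $b_i,c_i>0$.

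The zeros of this function interlace its poles, and it decreases between poles. Its reciprocal therefore has the form

$$A_0+A_1w-\sum_j\frac{c_j'}{b_j'+w},\qquad A_1,\,b'_j,\,c'_j>0 .$$

All Fourier coefficients of nonzero order of this expression are nonpositive, and its value at $\theta=0$ is positive. So the covariance is a multiple of the Green function of a killed random walk on $\mathbb Z$.

The restriction of the covariance to $\{0,\dots,k\}$ is a multiple of the Green function of the walk watched on that set. Its inverse $J'$ thus has nonpositive off-diagonal entries and nonnegative row sums. Integrating out the common level of the $k+1$ variables replaces $J'$ by

$$J'-\frac{(J'\mathbf 1)(J'\mathbf 1)^{\mathsf T}}{\mathbf 1^{\mathsf T}J'\mathbf 1}.$$

This matrix has nonpositive off-diagonal entries and zero row sums. Deleting its last row and column gives $J$, up to the order of the indices.

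*Step 2. The mean amount by which a record is broken is of order one.*

Put $q^{-2}=\sum_{i,j}J_{ij}$ and $\zeta=q^2\sum_{i,j}J_{ij}Y_j$. By Step 1, $\zeta$ is a convex combination of the $Y_j$. Also ${\rm Cov}(\zeta,Y_j)={\rm Var}\,\zeta=q^2$, so $\zeta$ is independent of all the differences $\zeta-Y_j$. In particular $q^2$ is the conditional variance of $X_k$ given its past, and $\chi(2)\le q^2\le2\chi(1)$.

Let $u=\max_j(\zeta-Y_j)\ge0$. A record occurs exactly when $\zeta>u$, and the maximum then rises by $\zeta-u$. For a standard normal $\omega$, the function $\psi(x)=\mathbb E[\omega-x\mid\omega>x]$ is decreasing, and $1/(2+x)\le\psi(x)\le1$ for $x\ge0$. We have

$$\Gamma(k)-\Gamma(k-1)=p_k\,q\,\mathbb E[\psi(u/q)\mid Y>0]. \tag{8}$$

The right side is at most $qp_k$. Since $u<\zeta$ at a record, Jensen's inequality gives the reverse bound once we show that $\mathbb E[\zeta\mid Y>0]\le C$.

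By Step 1, the law of $Y$ conditioned on $Y>0$ satisfies the FKG inequality [20]. Both $\zeta$ and $e^{\kappa Y_k}$ are increasing for $\kappa>0$. Hence

$$\mathbb E[\zeta\mid Y>0]\le\frac{\mathbb E[\zeta e^{\kappa Y_k};Y>0]}{\mathbb E[e^{\kappa Y_k};Y>0]}=\frac{\mathbb E[\zeta+\kappa q^2;\,Y+\kappa y>0]}{\mathbb P(Y+\kappa y>0)},$$

where $y_j={\rm Cov}(Y_j,Y_k)=\chi(j)+\chi(k)-\chi(k-j)\ge\chi(j)$. The last denominator is at least $1-\sum_{j\ge1}e^{-\kappa^2\chi(j)/4}$. By (5), it exceeds $1/2$ for a large $\kappa$ independent of $k$. The ratio is then at most $2(q+\kappa q^2)$, which proves (7).

*Step 3.* Summing (7) gives

$$n(t)-1\asymp\Gamma(t). \tag{9}$$

Elementary Gaussian estimates give $\sqrt{\chi(t)/\pi}\le\Gamma(t)\le2\sqrt{\chi(t)\ln(t+1)}$. If $\chi(s)\le Cs^{2\alpha}$ for $s\ge1$, the Sudakov–Fernique comparison with fractional Brownian motion gives $\Gamma(t)\le Ct^\alpha$. Together with (5), these bounds prove Theorem 1. ∎

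### B. Finite size scaling: proof of Theorem 2

In a finite system the increments are not Gaussian, so we work directly with the spins. Put $\Gamma_L(t)=\mathbb E[\max_{k\le t}|M_k|-|M_0|]$.

**Lemma 4.** *For $t\ge2$, uniformly in $T\ge T_0$,*

$$n_L(t)\le C\sqrt{\ln t}\;\Gamma_L(t)/L+C\ln t .$$

*Proof.* Fix $1\le k\le t$. Call a site free if it rings during $(k-1,k]$ and none of its neighbors does. Sites at mutual distance at least three are free independently, with a fixed positive probability. So there are at least $cN$ free sites, except with probability $e^{-cN}$.

On that event, condition on everything up to time $k$ except the outcomes of the updates at free sites during $(k-1,k]$. Then $M_k$ is a constant plus $2U$. Here $U=\sum_iU_i$ is a sum of independent Bernoulli variables, with mean $\bar U$ and variance at least $cN$. In this paragraph and the next, expectations are conditional. For any integer $u$,

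$$\mathbb E[(U-\bar U)(U-u)_+]=\sum_i{\rm Var}(U_i)\,\mathbb P(U-U_i\ge u)\ge cN\,\mathbb P(U>u).$$

Let $A=\sqrt{N\ln t}$. If $u\ge\bar U-A$, Hoeffding's inequality bounds the left side by

$$A\,\mathbb E(U-u)_++2\,\mathbb E[(U-\bar U)^2;U-\bar U>A]\le A\,\mathbb E(U-u)_++CN/t .$$

If $u<\bar U-A$, then $\mathbb E(U-u)_+\ge A$. In both cases,

$$\mathbb P(U>u)\le C\frac{\sqrt{\ln t}}L\,\mathbb E(U-u)_++\frac Ct .$$

Apply this to $M_k$ and to $-M_k$ at the level $\max_{j<k}|M_j|$, which corresponds to an integer $u$ by parity. Average and sum over $k$. The increases of the maximum telescope, giving

$$n_L(t)\le C\sqrt{\ln t}\;\Gamma_L(t)/L+C+te^{-cN}.$$

This suffices for $t\le e^{cN}$. For larger $t$, use $n_L(t)\le N+1\le C\ln t$. ∎

*Upper bound.* We use the forward and backward martingale decomposition of [21]. Take $f$ from Lemma 1 and write $f_k=f(\sigma(k))$. Then

$$f_{k+1}-f_{k-1}=[f_{k+1}-(P_1f)_k]-[f_{k-1}-(P_1f)_k].$$

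The first bracket is a martingale difference in forward time, and the second is one in reversed time. Each has variance at most $2\langle f,(1-P_1)f\rangle$. Doob's inequality controls the even times, and the sum of the squared single steps controls the odd times. Hence

$$\mathbb E\max_{k\le t}|f_k-f_0|\le C\sqrt{t\,\langle f,(1-P_1)f\rangle}\le CL\sqrt t\,\ell^{-1/8}.$$

Also $\mathbb E\max_{k\le t}|g(\sigma(k))|\le CL\ell^{7/8}\sqrt{\ln t}$. Choose $\ell=\lceil\sqrt t\rceil$ if this is at most $L/8$, and otherwise use $\|M\|_G\le CL^{15/8}$. We obtain

$$\Gamma_L(t)\le CL\min(t^{7/16},L^{7/8})\sqrt{\ln t},$$

and Lemma 4 gives the upper bound.

*Lower bound.* Since $n_L\ge1$, we may assume that $L$ is large and $\ln t\le4N/9$.

The step $\Delta=M_1-M_0$ is half the difference of the forward and backward martingales of $M$ on $[0,1]$. Both have jumps of size two at total rate at most $N$. The exponential martingale bound and the Cauchy–Schwarz inequality give $\mathbb Ee^{\theta\Delta}\le e^{4\theta^2N}$ for $|\theta|\le1/2$. With $A=6L\sqrt{\ln t}$, it follows that $\mathbb P(|\Delta|>A)\le2t^{-2}$ and $\mathbb E[|\Delta|;|\Delta|>A]\le CL/t$.

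The maximum rises only at records, and by no more than the current step. Hence

$$\Gamma_L(t)\le A\,n_L(t)+CL\le CL\sqrt{\ln t}\;n_L(t).$$

By reversibility $\Gamma_L(t)\ge\frac12\mathbb E||M_t|-|M_0||$, and Lemma 2 completes the proof. ∎

### C. Waiting times: proof of Theorem 3

Write $\alpha=\alpha_n$, so that $\chi(s)=s^{2\alpha+o(1)}$ and $\Gamma(t)=t^{\alpha+o(1)}$. Divide time into blocks $I_i=\{is,\dots,(i+1)s-1\}$. Let $m(t,s)$ be the mean number of blocks that contain a record at a time at most $t$. We first show that, uniformly in $1\le s\le t$,

$$m(t,s)=(t/s)^\alpha\,t^{o(1)}. \tag{10}$$

The rise of the maximum in one block is at most the largest $|X_j-X_k|$ with $j,k\le t$ and $|j-k|\le s$. Gaussian tail bounds then give $\Gamma(t)\le C\sqrt{\chi(s)\ln t}\;m(t,s)$. This is the lower bound in (10).

For the upper bound, take $i\ge1$ and $b=(i-1)s$, and let $\omega=\xi_{b,s}/\sqrt{\chi(2s)}$. A record in $I_i$ requires

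$$G:=\max_{k\in I_i}X_k-\max_{k\le b}X_k>0 .$$

Condition on the component of $X$ that is independent of $\omega$. By (6) and the concavity of $\chi$, $G$ is an increasing function of $\omega$ with slope at least

$$\delta_s=\frac{\chi(3s)-\chi(s)}{\sqrt{\chi(2s)}} .$$

If its zero exceeds $\sqrt{2\ln t}$, then $G>0$ has conditional probability at most $1/t$. Otherwise we use the lower bound on $\psi$. Altogether,

$$\mathbb P(G>0)\le C\sqrt{\ln t}\;\mathbb EG_+/\delta_s+1/t .$$

The sum of $\mathbb EG_+$ over the blocks is at most $2\Gamma(2t)$.

By (5) and concavity, $\delta_s>0$ for all $s$. For any $\epsilon>0$ and large $s$, concavity also gives

$$\chi(3s)-\chi(s)\ge2s^{-\epsilon}\,[\chi(s^{1+\epsilon})-\chi(3s)].$$

Thus $\delta_s\ge s^{\alpha-o(1)}$, and (10) follows.

A block contains at most one record whose waiting time exceeds $s$. So $W(t,s)\le m(t,s)$, which is the upper bound of the theorem.

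For the lower bound, note that $\sum_{u=0}^{s-1}W(t,u)$ is the mean total of the waiting times, each truncated at $s$. It is therefore at least the mean size of $\bigcup_k[k,k+s)\cap[0,t]$, where $k$ runs over the records. Discard the last two blocks and keep alternate ones among the rest. This gives

$$\sum_{u=0}^{s-1}W(t,u)\ge\tfrac s2\,[m(t,s)-2].$$

For $s\le t^{1-2\epsilon}$, apply this inequality at $s'=\lfloor st^\epsilon\rfloor$. The terms with $u<s$ contribute at most $t^{\alpha+o(1)}s^{1-\alpha}$, and the others at most $s'W(t,s)$. Since $\alpha<1$, the first contribution is negligible against $s'm(t,s')$. Hence $W(t,s)\ge(t/s')^\alpha t^{-o(1)}$.

For $t^{1-2\epsilon}<s\le t$, time reversal shows that the maximum over $[0,2t]$ is attained by time $t$ with probability at least $1/2$. So $W(t,s)\ge1/2$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

### D. Universality: proof of Theorem 4

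Let $-\tilde H$ be the generator of the new rule. Its rates are comparable to the heat-bath rates, so $\langle F,\tilde HF\rangle\asymp\langle F,HF\rangle$. Since $1-e^{-x}\asymp x/(1+x)$,

$$N\chi_L(t)\asymp\langle M,tH(1+tH)^{-1}M\rangle=\min_F\big\{\|M-F\|^2+t\langle F,HF\rangle\big\},$$

and likewise for $\tilde H$. Thus $\tilde\chi_L\asymp\chi_L$.

The convergence in Lemma 3 and the proof of (9) use only reversibility, the two symmetries, bounded local rates and (5). They therefore apply to the new rule. The Sudakov–Fernique inequality gives $\tilde\Gamma\asymp\Gamma$, and so $\tilde n\asymp n$. ∎

## V. Record statistics away from the critical point

We now prove Theorem 5. By Lemma 3 and the uniform bound on second moments,

$$\limsup_L\Gamma_L(t)/L\le\mathbb E\max_{k\le t}|X_k|\le C\sqrt{\chi_T\ln t}.$$

Lemma 4 then gives the upper bound.

For the lower bound, the variable $U$ in the proof of Lemma 4 has atoms of size $O(1/L)$. So ties among $|M_0|,\dots,|M_{2k}|$ have vanishing probability as $L\to\infty$. Each of these $2k+1$ times has at least $k$ consecutive times on one side of it. By stationarity and reversibility, its probability of carrying the strict maximum is at most the probability of a record at time $k$. The latter is therefore at least $1/(2k+1)-o(1)$. Summing over $k\le t$ gives the bound $\frac12\ln t$. ∎

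## VI. Discussions and conclusion

Equation (2) answers the question raised in [2] for the Ising model: the record exponent is fixed by $\gamma/\nu$ and $z$. Under the usual identification of $z$ with the relaxation exponent $2.1667(5)$ [22], it gives $\alpha_n\approx0.404$. The measured value $0.44\pm0.01$ lies at the rigorous upper limit $7/16=0.4375$, and is likely an effective exponent of the simulated time window.

Theorem 2 constrains the finite size collapse without any assumption on $z$. Suppose that $n_L(t)=L^{\eta_2}f(t/L^{\eta_1})$, with $f$ varying more slowly than any power at large arguments. Then $\eta_2=7/8$ and $\eta_1\ge2$. The value $\eta_2=1.0$ is thus excluded asymptotically for the dynamics studied here. Theorem 3 accounts for the near equality of the record and waiting time exponents in [2], provided the latter is read as a tail exponent.

Some questions are not settled here. We have not proved that $z$ exists or that it equals the spectral gap exponent; when it exists, our bounds give $2\le z\le z_+$. Only Theorem 3, Eq. (2) and the last sentence of Theorem 1 involve such an assumption. Our proofs use random sequential updates, whereas [2] updates each spin exactly once per step.

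We also prove nothing about the Edwards–Wilkinson interface. There, scaling suggests that the variance of the velocity, in units of its one step change, is of order $\xi^{d+\zeta-z}$ and is reached in a time $\xi^z$. Here $\xi$ is the correlation length, and $\zeta$ and $z$ are the roughness and dynamic exponents of the interface. This leads to the conjecture $\alpha_n=(d+\zeta-z)/(2z)$. For $d=1$ the exponents of [23] give about $0.29$, close to the measured $0.30\pm0.01$.

In conclusion, the mean number of records in the infinite two dimensional Ising model is bounded between two powers of time at $T_c$, and grows logarithmically at every other temperature. At $T_c$ it measures the root mean square displacement of the magnetization, so counting records gives access to the dynamic exponent.
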